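\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\IE}{\mathrm{IE}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\title{Optimal root recovery for uniform Cooper--Frieze random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The uniform Cooper--Frieze process grows a graph by adding pendant vertices and extra edges at uniformly random places. From an unlabeled copy of the graph, one wants a small set of vertices that contains the first vertex with probability at least $1-\eps$. We prove that the smallest possible size is $\exp(\Theta(\sqrt{\log(1/\eps)}))$, and that a polynomial-time ranking of the vertices achieves it. This answers a question of Briend, Calvillo and Lugosi, who obtained the bound $(\log(1/\eps))^{O(\log(1/\eps))}$ for a version of the model with independent edges. For that version, we find the order of the logarithm of the optimal size for every value of the parameter.
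\end{abstract}

\section{Introduction}\label{sec:intro}

Fix $\alpha\in(0,1)$. The \emph{uniform Cooper--Frieze process}, or $\CF_\alpha$ model, starts from a single vertex, called the root, and evolves by independent steps. With probability $1-\alpha$, a step is a \emph{vertex step}: a new vertex is joined to a uniformly chosen existing vertex. Otherwise it is an \emph{edge step}: two existing vertices are drawn uniformly and independently, and are joined. Loops and repeated edges are discarded. We label the vertices $1,2,\ldots$ in order of arrival, and write $G_n$ for the graph just after vertex $n$ arrives. The edges of $G_n$ made by vertex steps form a uniform attachment tree $T_n$. This process is the simplest member of the family introduced in \cite{CF}.

\smallskip
A \emph{root-finding algorithm of size $K$} receives $G_n$ with its labels permuted uniformly at random, and returns at most $K$ vertices. It may be randomized. Its \emph{error} on $G_n$ is the probability that it does not return the root. Let $K^*(\eps)$ be the least $K$ such that, for every $n$, some algorithm of size $K$ has error at most $\eps$ on $G_n$.

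Briend, Calvillo and Lugosi \cite{BCL} were the first to study this problem. They worked with a simplified model, described below, and proved for it that
\begin{equation}\label{eq:BCL}
K^*(\eps)\le C\,\big(\log(1/\eps)\big)^{C\log(1/\eps)}.
\end{equation}
They asked whether much smaller sets suffice. They suggested that size $\exp(O(\log(1/\eps)/\log\log(1/\eps)))$, the best bound then known for trees, should be attainable. To our knowledge, \eqref{eq:BCL} has not been improved, not even to a polynomial in $1/\eps$, and no lower bound has been proved.

\smallskip
We prove a bound stronger than the suggested one, and show that it is sharp. The algorithm is as follows. Let $G$ be a connected graph with $n$ vertices. For an edge $e$, let $g(e)$ be the length of a shortest cycle through $e$, with $g(e)=\infty$ if there is none. For a vertex $v$, let $g_3(v)$ be the third smallest value of $g(e)$, counted with multiplicity, over the edges $e$ at $v$. If $v$ has degree less than three, put $g_3(v)=\infty$. Define
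\begin{equation}\label{eq:psi}
a_G(v)=\min\{g_3(v),\log n\},\qquad
\psi_G(v)=\min\Big\{\sum_{i=0}^{k-1}a_G(v_i)+a_G(v_k)^2\Big\},
\end{equation}
where the second minimum is over all paths $v=v_0,v_1,\ldots,v_k$ in $G$, with $k\ge0$. Let $\cA_K(G)$ consist of the $K\wedge n$ vertices of smallest $\psi_G$-value, with any rule for ties. The function $\psi_G$ depends on neither $\alpha$ nor $\eps$. It can be computed by one breadth-first search per edge, followed by a shortest-path computation.

\begin{theorem}\label{thm:upper}
For every $\alpha\in(0,1)$ there is $C>0$ with the following property. Let $\eps\in(0,1/2]$ and $K=\lceil\exp(C\sqrt{\log(1/\eps)})\rceil$. With probability at least $1-\eps$, the root belongs to $\cA_K(G)$ for every graph $G$ visited by the $\CF_\alpha$ process.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $\alpha\in(0,1)$ there is $C>0$ such that, for all $K\ge2$ and $n\ge8K$, every algorithm of size $K$ has error at least $\exp(-C\log^2K)$ on the graph $G_n$ of the $\CF_\alpha$ model.
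\end{theorem}

Together, the two theorems give $K^*(\eps)=\exp(\Theta(\sqrt{\log(1/\eps)}))$ as $\eps\to0$.

\smallskip
We next turn to the model for which \eqref{eq:BCL} was proved. Fix $\lambda>0$. Let $\Lambda$ be a random graph on $\N=\{1,2,\ldots\}$ that contains the pairs $\{i,j\}$, $i<j$, independently with probabilities $p_j=\min\{1,\lambda/(j-1)\}$. In the \emph{independent-edge} or $\IE_\lambda$ model, $G_n$ is the union of a uniform attachment tree $T_n$, independent of $\Lambda$, and the restriction $\Lambda_n$ of $\Lambda$ to $[n]=\{1,\ldots,n\}$.

\begin{theorem}\label{thm:IE}
Consider the $\IE_\lambda$ model, with constants allowed to depend on $\lambda$.
\begin{enumerate}
\item[(a)] The conclusion of Theorem~\ref{thm:upper} holds for every $\lambda>0$.
\item[(b)] If $\lambda<2$, the conclusion of Theorem~\ref{thm:lower} holds, so $K^*(\eps)=\exp(\Theta(\sqrt{\log(1/\eps)}))$.
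\item[(c)] If $\lambda\ge2$, there are $c,C>0$ such that for all small $\eps$,
\[
c\,\frac{\log(1/\eps)}{\log\log(1/\eps)}\le K^*(\eps)\le C\log^3(1/\eps).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The transition at $\lambda=2$ has a simple cause: for $\lambda\ge2$ the first three vertices always form a triangle, and triangles are scarce. Nothing similar is forced in the $\CF_\alpha$ model. In every regime our bounds determine $\log K^*(\eps)$ up to a constant factor. We do not identify the constants.
\end{remark}

Root finding is best understood for trees. Shah and Zaman \cite{SZ} introduced rumor centrality, and Bubeck, Devroye and Lugosi \cite{BDL} showed that output sets of size independent of $n$ exist for uniform and preferential attachment trees. For uniform attachment they proved the lower bound $\exp(c\sqrt{\log(1/\eps)})$. The matching upper bound is due to Addario-Berry, Fontaine, Khanfir, Langevin and T\^etu \cite{AFKLT}, whose method is our starting point. Preferential attachment trees are treated in \cite{BB,Eve}.

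Less is known when there are cycles. The paper \cite{BCL} also treats random recursive dags, which we do not consider, and \cite{BH} studies algorithms based on degrees. Crane and Xu \cite{CX} considered a growing tree overlaid with a homogeneous Erd\H{o}s--R\'enyi graph. For uniform attachment, output sets of bounded size in that model were recently found by Devroye, Lugosi and Maitra \cite{DLM} and by Bhamidi and Sakanaveeti \cite{BS}. In their setting the earliest vertices typically span no extra edge, and both papers reduce the problem to one about trees. In a Cooper--Frieze graph, the extra edges make up a positive proportion of the edges at every stage of the growth, and we do not try to separate them from the tree.

\subsection{A sketch of the proof}\label{sec:sketch}

We first recall the idea of \cite{AFKLT}. Take a tree with $n$ vertices, root it at a vertex $o$ minimizing the centrality measure $\varphi$ of that paper, and let $n_w$ be the size of the subtree at $w$. Then
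\[
\log\frac{\varphi(v)}{\varphi(o)}=\sum_w\log\frac{n-n_w}{n_w},
\]
where the sum is over the vertices $w\ne o$ on the path from $o$ to $v$. For uniform attachment trees, \cite{AFKLT} shows that this sum has an exponential tail when $v$ is the true root. It also shows, by comparison with integer partitions, that only $\exp(O(\sqrt x))$ vertices have a sum below $x$.

Typically $n_w$ is of order $n/w$, so each summand is an estimate of $\log w$. Our observation is that estimates accurate only up to a constant \emph{factor} are good enough. A graph with cycles has no subtree sizes, but $a_G(w)$ is such an estimate. The use of short cycles to detect early vertices comes from \cite{BCL}, and $g_3$ is a variant of the size of their double cycles. The square in \eqref{eq:psi} replaces the rest of the path to the centre: a vertex with label $e^s$ has about $s$ ancestors, which contribute order $s^2$ in total.

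\smallskip
We treat both models at once. Let $G_\infty=\bigcup_nG_n$, and let $a_\infty(v)$ be the value of $g_3(v)$ in $G_\infty$. A \emph{snapshot} is a graph $G$ with vertex set $[n]$, for some $n$, such that $G_n\subset G\subset G_\infty$. Every graph visited by the process is a snapshot. Let $D\ge1$ be the constant fixed in \eqref{eq:D} below. For $x\ge1$, we say that a vertex $v$ is \emph{$x$-deceptive} if
\[
a_\infty(v)\le x\qquad\text{and}\qquad\log v>D\max\{a_\infty(v),\sqrt x\}.
\]
Such a vertex looks much older than it is. We say that a path $(w_0,\ldots,w_k)$, $k\ge0$, is \emph{$x$-light} if
\[
\log w_i>D\sqrt x\quad\text{for }1\le i\le k,\qquad\text{and}\qquad\sum_{i=1}^k\log w_i\le Dx.
\]
Let $R_x(u)$ be the set of final vertices of the $x$-light paths in $G_\infty$ that start at $u$. The proof rests on three estimates, valid for a constant $C_1\ge1$ and all large $x$.

\begin{enumerate}
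\item[(I)] With probability at least $1-3e^{-x}$, we have $\psi_G(1)\le C_1x$ for every snapshot $G$. (See Proposition~\ref{prop:root}.)
\end{enumerate}
This corresponds to the tail bound on the competitive ratio in \cite{AFKLT}. Each early vertex has its own independent chances to acquire short cycles, so it is costly for many of them to look young at once.
\begin{enumerate}
\item[(II)] With probability at least $1-2e^{-x}$, at most $x^2$ vertices are $x$-deceptive. (See Proposition~\ref{prop:deceptive}.)
\item[(III)] With probability at least $1-3e^{-x}$, we have $|R_x(u)|\le e^{C_1\sqrt x}$ for every $u\in\N$. (See Proposition~\ref{prop:light}.)
\end{enumerate}
Step (II) has no counterpart for trees, while (III) takes the place of the partition bound. In both, a first moment would give a failure probability of only $e^{-O(\sqrt x)}$. We reach $e^{-x}$ by exploring about $\sqrt x$ witnesses in turn, and charging each one only for its new edges.

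\begin{proof}[Proof of Theorem~\ref{thm:upper} and Theorem~\ref{thm:IE}(a)]
Let $x$ be large, and suppose that the events in (II) and (III) occur. Call a vertex a \emph{base} if it is $x$-deceptive or its label is at most $e^{D\sqrt x}$. Let $G$ be a snapshot with $n$ vertices. We claim that
\begin{equation}\label{eq:nonbase}
\text{if $w\le n$ is not a base and $a_G(w)\le x$, then}\quad D\sqrt x<\log w\le D\,a_G(w).
\end{equation}
The first inequality holds by definition. The second is clear if $a_G(w)=\log n$. Otherwise $a_\infty(w)\le a_G(w)\le x$, and it holds because $w$ is not $x$-deceptive.

Suppose that $\psi_G(v)\le x$, and let $v=v_0,\ldots,v_k$ attain the minimum in \eqref{eq:psi}. Then $a_G(v_k)\le\sqrt x$, so $v_k$ is a base by \eqref{eq:nonbase}. Let $v_j$ be the first base on the path. By \eqref{eq:nonbase} again, $(v_j,v_{j-1},\ldots,v_0)$ is $x$-light, so $v\in R_x(v_j)$. Hence, for every snapshot,
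\[
|\{v:\psi_G(v)\le x\}|\le\big(e^{D\sqrt x}+x^2\big)e^{C_1\sqrt x}\le e^{C_2\sqrt x}
\]
for a constant $C_2$. Apply this with $C_1x$ in place of $x$, and use (I). With probability at least $1-8e^{-x}$, every snapshot has at most $\exp(C_2\sqrt{C_1x})$ vertices $v$ with $\psi_G(v)\le\psi_G(1)$. Taking $x$ to be the maximum of $\log(8/\eps)$ and a large constant gives the result.
\end{proof}

\subsection{Overview of the paper}

Section~\ref{sec:setup} compares both models with graphs having independent edges, and bounds certain sums over walks. The proof of Theorem~\ref{thm:upper} uses the models only through these comparisons. Section~\ref{sec:competitors} proves (II) and (III), and Section~\ref{sec:root} proves (I). Section~\ref{sec:triangle} proves the upper bound in Theorem~\ref{thm:IE}(c). All lower bounds are proved in Appendix~\ref{sec:tight}.

\section{Setup and general results}\label{sec:setup}

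\subsection{Conventions}

Constants depend only on $\alpha$ or $\lambda$, and $c,C$ denote positive constants that may change from line to line. In Sections~\ref{sec:competitors} and~\ref{sec:root}, $x$ exceeds a sufficiently large constant and
\[
m=\lceil\sqrt x\rceil,\qquad\text{so that}\qquad x\le m^2\le4x.
\]
We write $T=\bigcup_nT_n$, and $\max e$ for the larger label in a pair $e$. In the $\CF_\alpha$ model, \emph{epoch $h$} consists of the edge steps made while exactly $h$ vertices are present, and $\xi_h$ is their number. The $\xi_h$ are independent of each other and of $T$, and $\prob(\xi_h\ge k)=\alpha^k$.

We use Chernoff's bound in the following form. If $Z$ is a sum of independent Bernoulli variables with $\E Z\ge\mu$, then $\prob(Z\le(1-\eta)\mu)\le e^{-\eta^2\mu/2}$ for $\eta\in(0,1)$.

\subsection{Comparison with independent edges}

The first lemma shows that there are enough edges to close short cycles.

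\begin{lemma}\label{lem:below}
There are $b\in(0,1/2]$ and, on an extension of the probability space, a graph $\Gamma$ on $\N$ with the following properties. It is independent of $T$. It contains the pairs $e$ independently with probabilities $b/\max e$. Each of its edges $e$ belongs to $G_{2\max e}$.
\end{lemma}

\begin{proof}
In the $\IE_\lambda$ model, take $b=\min\{\lambda,1/2\}$ and thin $\Lambda$.

In the $\CF_\alpha$ model, note that a Poisson variable of mean $\alpha$ is at least $k$ with probability at most $\alpha^k/k!\le\prob(\xi_h\ge k)$. We may therefore choose independent Poisson variables $\xi_h'\le\xi_h$ of mean $\alpha$, independently of the vertices drawn, and retain only the first $\xi'_h$ steps of epoch $h$. The numbers of retained steps that produce a pair $e$ in an epoch $h\ge\max e$ are Poisson of mean $2\alpha/h^2$, independently over $e$ and $h$. If $\max e=j$, then $e$ is produced by a retained step of one of the epochs $j,\ldots,2j-1$ with probability at least $1-e^{-\alpha/(2j)}\ge\alpha/(4j)$. These events are independent over $e$, so thinning gives the result with $b=\alpha/4$.
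\end{proof}

The second lemma shows that there are not too many edges. A restriction to a likely event is needed, since one long epoch can make the early graph dense.

\begin{lemma}\label{lem:above}
There is $B\ge1$ such that for every $x\ge1$ there is an event $\cE_x$, with $\prob(\cE_x^c)\le e^{-x}$, for which the following holds. If $F$ is a finite set of pairs and $\max e>x$ for all $e\in F$, then
\begin{equation}\label{eq:above}
\prob\big(\cE_x\cap\{F\subset G_\infty\}\big)\le\prod_{e\in F}\frac B{\max e}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the $\CF_\alpha$ model. Choose $t>0$ with $\E e^{t\xi_1}\le e$, and let $\cE_x$ be the event that $\sum_{h\le J}\xi_h\le(2J+x)/t$ for all $J\ge1$. By Markov's inequality, $\prob(\cE_x^c)\le\sum_{J\ge1}e^{-J-x}\le e^{-x}$.

Given $(\xi_h)_{h\ge1}$, the steps are independent, and each produces at most one pair. If $F\subset G_\infty$, then distinct steps produce the pairs of $F$. A union bound over the choice of these steps bounds the conditional probability by $\prod_{e\in F}\mu_e$, where
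\[
\mu_e=\frac1{j-1}+\sum_{h\ge j}\frac{2\xi_h}{h^2},\qquad j=\max e.
\]
On $\cE_x$, and for $j>x$, splitting the sum into the ranges $2^rj\le h<2^{r+1}j$ gives
\[
\mu_e\le\frac2j+2\sum_{r\ge0}\frac{3\cdot2^{r+1}j/t}{4^rj^2}=\frac{2+24/t}j.
\]
In the $\IE_\lambda$ model, regard each choice of a parent, and each decision about a pair of $\Lambda$, as a step. The same union bound applies with $\mu_e\le(1+\lambda)/(j-1)$, and $\cE_x$ may be the whole space.
\end{proof}

From now on we fix $B$ as in Lemma~\ref{lem:above}, and put
\begin{equation}\label{eq:D}
D=12\log(16B).
\end{equation}

\subsection{Weights of walks}

The \emph{weight} of a sequence $(w_0,\ldots,w_k)$ in $\N$, which we call a walk with $k$ steps, is
\[
\prod_{i=1}^k\frac B{\max\{w_{i-1},w_i\}}.
\]
The kernel $1/\max\{u,w\}$ is familiar from uniformly grown random graphs; see \cite{BJR}. We need only the following classical estimate, which comes from comparing sums with integrals. For $u\in\N$ and $0<\beta<1$,
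\begin{equation}\label{eq:schur}
\sum_{w\ge1}\frac{w^{-\beta}}{\max\{u,w\}}\le\frac1u\cdot\frac{u^{1-\beta}}{1-\beta}+\frac{u^{-\beta}}\beta=\frac{u^{-\beta}}{\beta(1-\beta)}.
\end{equation}

\begin{lemma}\label{lem:walks}
Let $u,v\in\N$.
\begin{enumerate}
\item[(a)] For $k\ge1$, the walks from $v$ to $u$ with $k$ steps have total weight at most $(4B)^k/\sqrt{uv}$.
\item[(b)] For $L\in\N$ and $X>0$, the walks $(u,w_1,\ldots,w_k)$ with $0\le k\le L$ and $\sum_{i=1}^k\log w_i\le X$ have total weight at most $\exp(X/(2L)+4BL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), bound the first factor by $B/\sqrt{vw_1}$. Then sum over $w_1,\ldots,w_{k-1}$ in this order, using \eqref{eq:schur} with $\beta=1/2$ each time.

For (b), put $t=1/(2L)$, and bound the indicator of the constraint by $e^{tX}\prod_{i=1}^kw_i^{-t}$. Sum over $w_k,w_{k-1},\ldots,w_1$ in this order. In the $i$th summation, \eqref{eq:schur} applies with $\beta=it\le1/2$, and contributes a factor of at most $2B/(it)=4BL/i$. The walks with $k$ steps therefore have total weight at most $e^{tX}(4BL)^k/k!$. Now sum over $k$.
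\end{proof}

When $L$ is of order $\sqrt X$, part (b) gives $\exp(O(\sqrt X))$. It is our substitute for the Hardy--Ramanujan bound used in \cite{AFKLT}, and its proof follows the usual generating function argument for partitions.

\section{Number of competitors}\label{sec:competitors}

\subsection{Deceptive vertices}

\begin{proposition}\label{prop:deceptive}
With probability at least $1-2e^{-x}$, at most $x^2$ vertices are $x$-deceptive.
\end{proposition}

\begin{proof}
Suppose that there are more than $x^2$ such vertices. We construct sets $U_0\subset\cdots\subset U_m$, starting from $U_0=\{1,\ldots,\lfloor x\rfloor\}$. Each round will add at most $3x$ vertices, so all these sets have size at most $x+3xm\le x^2$.

In round $r$, pick an $x$-deceptive vertex $v\notin U_{r-1}$, and let $s=a_\infty(v)\le x$. There are three edges at $v$, each lying on a cycle of length at most $s$. Declare $v$ and the vertices of $U_{r-1}$ to be \emph{seen}. Take one of the three edges that has not been used yet. Starting from $v$ along this edge, follow its cycle until a seen vertex is reached. Call the resulting walk an \emph{ear}, and declare its vertices seen and its edges used. The ear is \emph{closed} if it ends at $v$, and \emph{open} otherwise. A closed ear uses two edges at $v$, and an open ear uses one. Repeat until at least three edges at $v$ have been used, and let $U_r$ be the set of seen vertices.

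A round has at most three ears, and there are five possible sequences of open and closed ears. The ears of one round are edge-disjoint, because the first edge of an ear is unused and every other edge has an endpoint not seen before. Every edge of round $r$ has an endpoint outside $U_{r-1}$. Hence the edges of different rounds are distinct, and all of them satisfy $\max e>x$. By \eqref{eq:above}, the probability that $\cE_x$ occurs and a given system of ears is present is at most the product of the weights of the ears.

We now sum these weights over one round, with the earlier rounds fixed. Fix $v$ and $s$, and note that $\sum_{k\le s}(4B)^k\le(8B)^s$. Whatever the previous ears are, Lemma~\ref{lem:walks}(a) shows that the possible open ears have total weight at most $x^2(8B)^sv^{-1/2}$. The possible closed ears have total weight at most $(8B)^sv^{-1}$. At least three edges at $v$ are used, so the round has total weight at most
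\[
5x^6(8B)^{3s}v^{-3/2}.
\]
We have $\sum_{v>V}v^{-3/2}\le3V^{-1/2}$ for $V\ge1$, and $\log v>D(s+\sqrt x)/2$ since $v$ is $x$-deceptive. Summing over $v$ and $s$, and using \eqref{eq:D}, gives at most
\[
15x^6e^{-D\sqrt x/4}\sum_{s\ge1}(8B)^{3s}e^{-Ds/4}
=15x^6e^{-D\sqrt x/4}\sum_{s\ge1}8^{-s}\le e^{-\sqrt x}.
\]
Thus the probability that $\cE_x$ occurs and all $m$ rounds can be completed is at most $e^{-m\sqrt x}\le e^{-x}$. Adding $\prob(\cE_x^c)$ finishes the proof.
\end{proof}

\subsection{Light paths}

Put $N_x=e^{Dx}$. Every vertex of an $x$-light path, other than the first, is at most $N_x$. The next lemma lets us restrict the first vertex in the same way.

\begin{lemma}\label{lem:degree}
There is a constant $C$ such that, outside an event of probability at most $e^{-x}$, on $\cE_x$ every vertex of $G_\infty$ has at most $Cx$ neighbours with label at most $N_x$.
\end{lemma}

\begin{proof}
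It suffices to count the neighbours in $(x,N_x]$. For $u\in\N$, put
\[
\nu_u=\sum_{w\le N_x}\frac B{\max\{u,w\}}\le B\min\{1+Dx,\ N_x/u\},
\]
and let $k=\lceil e^2B(1+Dx)\rceil$. By \eqref{eq:above}, the probability that $\cE_x$ occurs and $u$ has $k$ neighbours in $(x,N_x]$ is at most
\[
\nu_u^k/k!\le(e\nu_u/k)^k\le e^{-k}\min\{1,(N_x/u)^2\}.
\]
The sum over all $u$ is at most $3N_xe^{-k}\le e^{-x}$.
\end{proof}

\begin{proposition}\label{prop:light}
There is a constant $C$ such that, with probability at least $1-3e^{-x}$, we have $|R_x(u)|\le e^{C\sqrt x}$ for all $u\in\N$.
\end{proposition}

\begin{proof}
An $x$-light path has at most $m$ steps. By Lemma~\ref{lem:walks}(b), the possible $x$-light paths from any given vertex have total weight at most
\[
M=\exp\big(Dx/(2m)+4Bm\big)\le e^{C\sqrt x}.
\]
Fix $u$. We bound the $m$th moment of $|R_x(u)|$ by an argument in the style of the tree-graph inequalities of Aizenman and Newman \cite{AN}.

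Let $v_1,\ldots,v_m\in R_x(u)$, not necessarily distinct, and put $U_0=\{u\}$. For $r=1,\ldots,m$, take an $x$-light path from $u$ to $v_r$, and let $\pi_r$ be its part from its last visit to $U_{r-1}$ onwards. Obtain $U_r$ by adding the vertices of $\pi_r$ to $U_{r-1}$. Each $\pi_r$ is $x$-light, possibly with no steps, and starts in a set of size $|U_{r-1}|\le m^2$. The paths $\pi_r$ are edge-disjoint, their edges satisfy $\max e>e^{D\sqrt x}>x$, and they determine $(v_1,\ldots,v_m)$. Applying \eqref{eq:above} and summing over $\pi_m,\ldots,\pi_1$ in this order gives
\[
\E\big[|R_x(u)|^m\mathbf 1_{\cE_x}\big]\le(m^2M)^m.
\]
Put $M'=m^2Me^{(D+1)\sqrt x}$. By Markov's inequality, $\prob(\cE_x\cap\{|R_x(u)|>M'\})\le e^{-(D+1)x}$. So, outside an event of probability at most $e^{-x}$, on $\cE_x$ we have $|R_x(u)|\le M'$ for all $u\le N_x$.

Finally, let $u$ be arbitrary. A nontrivial $x$-light path from $u$ moves to a neighbour $w\le N_x$, and continues as an $x$-light path from $w$. On the event of Lemma~\ref{lem:degree}, this gives $|R_x(u)|\le1+CxM'$, as required.
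\end{proof}

\section{Centrality of the root}\label{sec:root}

This section proves (I). Let $\Gamma$ and $b$ be as in Lemma~\ref{lem:below}. Put $H=T\cup\Gamma$, and let $H_j$ be the subgraph of $H$ induced by $[j]$. Then $H_j\subset G_{2j}$.

A natural plan is to close cycles through an early vertex using one edge of $\Gamma$ and a path in $T$, as is done for the root in \cite{BCL}. This is too weak at the probabilities we need. With probability at least $e^{-x}$, the tree starts with a path of length of order $x/\log x$, and then most later vertices are far from $[m]$ in $T$. We therefore first use $\Gamma$ to bring a positive proportion of the vertices close to $[m]$.

\subsection{A large set close to the root}

Put $\delta=b/32$, and let $C_0\ge32/b$ be a large constant. Define
\[
J_0=\lceil me^{C_0m}\rceil,\qquad J_{k+1}=\lceil(1+\delta)J_k\rceil,\qquad\delta_k=J_{k+1}/J_k-1.
\]
Then $\delta\le\delta_k\le b/16$. Let $S_0$ be the set of $j\in(m,J_0]$ whose parent in $T$ lies in $[m]$, and let
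\[
S_{k+1}=S_k\cup\{j\in(J_k,J_{k+1}]:j\text{ has a neighbour in }S_k\text{ in the graph }H\}.
\]
Two facts follow from the construction. First, each vertex of $S_k$ is within distance $m+k$, in $H_{J_k}$, of each vertex of $[m]$. Second, the sets $S_k$ are disjoint from $[m]$, and do not depend on the edges of $\Gamma$ that meet $[m]$.

\begin{lemma}\label{lem:growth}
If $C_0$ is large enough, there is a deterministic integer $k_0\le Cm$ such that, with probability at least $1-2e^{-x}$,
\[
|S_{k+1}\setminus S_k|\ge\delta J_k/2\qquad\text{for all }k\ge k_0.
\]
\end{lemma}

\begin{proof}
Put $\sigma_k=\min\{|S_k|,J_k/2\}$. The size of $S_0$ is a sum of independent Bernoulli variables with mean at least $m\log(J_0/m)\ge C_0x$. Also $J_0\ge C_0x$. By Chernoff's bound, $\sigma_0\ge C_0x/2$ with probability at least $1-e^{-x}$.

Condition on $H_{J_k}$, and write $\rho=\sigma_k/J_{k+1}\le1/2$. The vertices $j\in(J_k,J_{k+1}]$ enter $S_{k+1}$ independently, with probabilities
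\[
1-\Big(1-\frac{|S_k|}{j-1}\Big)\Big(1-\frac bj\Big)^{|S_k|}\ge1-(1-\rho)e^{-b\rho}\ge\Big(1+\frac b4\Big)\rho.
\]
The expected number that enter is therefore at least
\[
(1+b/4)\,\delta_k\sigma_k/(1+\delta_k)\ge(1+b/8)\,\delta_k\sigma_k.
\]
By Chernoff's bound, the inequality
\begin{equation}\label{eq:success}
|S_{k+1}\setminus S_k|\ge(1+b/16)\,\delta_k\sigma_k
\end{equation}
fails with conditional probability at most $e^{-c\sigma_k}$, where $c>0$ depends only on $b$. When \eqref{eq:success} holds,
\begin{equation}\label{eq:density}
\frac{\sigma_{k+1}}{J_{k+1}}\ge\min\Big\{\Big(1+\frac{b\delta}{32}\Big)\frac{\sigma_k}{J_k},\ \frac12\Big\},
\end{equation}
and in particular $\sigma_{k+1}\ge(1+\delta)\sigma_k$. Considering the first $k$ at which \eqref{eq:success} fails, we see that the probability that $\sigma_0\ge C_0x/2$ and some failure occurs is at most
\[
\sum_{k\ge0}\exp\big(-c(1+\delta)^kC_0x/2\big)\le e^{-x},
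\]
provided that $C_0$ is large enough.

If $\sigma_0\ge1$ and there is no failure, then \eqref{eq:density} gives $\sigma_k=J_k/2$ for all
\[
k\ge k_0:=\lceil\log J_0/\log(1+b\delta/32)\rceil.
\]
Since $k_0\le Cm$, the lemma follows from \eqref{eq:success}.
\end{proof}

\subsection{Short cycles through the early vertices}

\begin{proposition}\label{prop:root}
There is a constant $C$ such that, with probability at least $1-3e^{-x}$, every snapshot $G$, with $n$ vertices say, satisfies
\[
\sum_{w\le m\wedge n}a_G(w)\le Cx\qquad\text{and}\qquad\psi_G(1)\le Cx.
\]
\end{proposition}

\begin{proof}
Say that an index $k$ \emph{serves} a vertex $w\le m$ if $\Gamma$ joins $w$ to some $j\in S_{k+1}\setminus S_k$. Such a vertex $j$ has a neighbour $y\in S_k$, and $y\ne w$. A shortest path from $w$ to $y$ in $H_{J_k}$ avoids $j$. Together with the edges $\{y,j\}$ and $\{j,w\}$, it forms a cycle in $H_{J_{k+1}}$ of length at most $m+k+2$.

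Let $k_w$ be the second smallest index $k\ge k_0$ that serves $w$. The cycle given by the smallest such index contains two edges at $w$. The cycle given by $k_w$ contains an edge from $w$ to a vertex with a larger label than any on the first cycle. So three edges at $w$ lie on cycles of length at most $m+k_w+2$ in $H_{J_{k_w+1}}$.

Consider a snapshot $G$ with $n\ge w$ vertices. If $n\ge2J_{k_w+1}$, then $G$ contains these cycles. Otherwise $a_G(w)\le\log n\le\log(2J_{k_w+1})$. In both cases,
\begin{equation}\label{eq:aw}
a_G(w)\le C(m+k_w).
\end{equation}

Now condition on $T$ and on the edges of $\Gamma$ that do not meet $[m]$, and suppose that the event of Lemma~\ref{lem:growth} occurs. The events that $k$ serves $w$, for $k\ge k_0$ and $w\le m$, concern disjoint sets of pairs that have not been examined. They are therefore independent, and each has probability at least
\[
1-\exp\Big(-\frac b{J_{k+1}}\cdot\frac{\delta J_k}2\Big)\ge1-e^{-b\delta/4}=:q.
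\]
It follows that $\sum_{w\le m}(k_w-k_0)$ is stochastically dominated by a sum of $2m$ independent geometric variables with success probability $q$. Choose $t>0$ such that one of these variables, $Z$, has $\E e^{tZ}\le e$. By Markov's inequality, the sum exceeds $(2m+x)/t$ with probability at most $e^{-x}$. Since $m^2$ and $mk_0$ are $O(x)$, summing \eqref{eq:aw} proves the first assertion, with some constant $C'$.

If $n<m$, then $\psi_G(1)\le(\log n)^2\le4x$. If $n\ge m$, some $w\le m$ has $a_G(w)\le C'x/m\le C'\sqrt x$. The path from $1$ to $w$ in $T$ stays in $[m]$, so $\psi_G(1)\le C'x+(C')^2x$.
\end{proof}

\section{The independent-edge model with \texorpdfstring{$\lambda\ge2$}{lambda at least 2}}\label{sec:triangle}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:IE}(c)]
We may assume that $n\ge3$. The vertices $1,2,3$ form a triangle, because $p_2=p_3=1$. Let $x$ be large, and put $y=Cx$, where $C\ge1$ is the constant of Proposition~\ref{prop:root}. Let $W$ be the union of the triangles of $G_n$ all of whose vertices $v$ satisfy $a_{G_n}(v)\le y$. By that proposition, $1\in W$ with probability at least $1-3e^{-x}$.

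We next bound $|W|$. As in the proof of \eqref{eq:nonbase}, a vertex $v$ with $a_{G_n}(v)\le y$ is either $y$-deceptive or at most $N_y=e^{Dy}$. By Lemma~\ref{lem:walks}(a), the possible triangles with all labels at most $N_y$ have total weight at most
\[
\nu:=(4B)^3(1+Dy).
\]
Let $k=\lceil e^2\nu\rceil$. In this model $\cE_y$ is the whole space. So \eqref{eq:above} shows that the probability of finding $k$ vertex-disjoint triangles in $(y,N_y]$ is at most $\nu^k/k!\le e^{-k}\le e^{-y}$.

Let $Y$ consist of the $y$-deceptive vertices, the vertices with label at most $y$, and the vertices of a maximal family of disjoint triangles in $(y,N_y]$. Every triangle used to define $W$ meets $Y$. Thus each vertex of $W\setminus Y$ is at most $N_y$ and has a neighbour in $Y$. By Proposition~\ref{prop:deceptive} and Lemma~\ref{lem:degree}, with probability at least $1-4e^{-y}$,
\[
|W|\le(y^2+y+3k)(1+Cy)\le C'x^3.
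\]
The algorithm returns $W$ if $|W|\le C'x^3$, and the empty set otherwise. Its error is at most $7e^{-x}$, and we take $x=\log(7/\eps)$.
\end{proof}

\appendix

\section{Proof of the lower bounds}\label{sec:tight}

We begin with a reduction, whose analogue for trees is used in \cite{BDL}. Let $N\le n$. In both models, the growth after $G_N$ depends on $G_N$ only through its vertex set. Given $G_N$ with permuted labels, we can therefore simulate the later growth, permute the labels again, and run any algorithm designed for $G_n$. Keeping the returned vertices that belong to $G_N$ gives an algorithm for $G_N$ with the same error and no larger size. So a lower bound on the error for $G_N$ holds for all $G_n$ with $n\ge N$.

For trees, the lower bound of \cite{BDL} relies on explicit knowledge of the optimal algorithm. We instead change the history of the graph directly, so that a given vertex becomes the root.

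\begin{proof}[Proof of Theorem~\ref{thm:lower} and Theorem~\ref{thm:IE}(b)]
Put $N=8K$ and fix an algorithm of size $K$ for $G_N$.

\smallskip\noindent\emph{Histories.}
In the $\CF_\alpha$ model, a \emph{history} $\omega$ is the list of steps up to the arrival of vertex $N$, each recorded with the vertex or ordered pair that it draws. Its probability is
\begin{equation}\label{eq:histCF}
\prob(\omega)=\frac{(1-\alpha)^{N-1}}{(N-1)!}\prod_{h<N}\Big(\frac\alpha{h^2}\Big)^{\xi_h}.
\end{equation}
Let $\ell(\omega)$ be the number of steps, and put $Y(\omega)=\sum_{h<N}\xi_h/h$.

In the $\IE_\lambda$ model with $\lambda<2$, first change $p_2$ to $\lambda/2$. This does not affect $G_N$, because $\{1,2\}$ is always an edge of $T$. A history is a pair $\omega=(T_N,\Lambda_N)$. Since all $p_j$ are now less than one,
\begin{equation}\label{eq:histIE}
\prob(\omega)\ \propto\prod_{e\in\Lambda_N}\theta(\max e),\qquad\text{where}\quad\theta(j)=\frac{p_j}{1-p_j}=\frac\lambda{\max\{j,3\}-1-\lambda}.
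\end{equation}
Here put $\ell(\omega)=N$ and $Y(\omega)=\sum_{e\in\Lambda_N}1/\max e$.

In both models $\E\ell\le CN$ and $\E Y\le C\log N$. The expected depth of vertex $v$ in $T$ is $\sum_{i<v}1/i\le1+\log N$. Let $C_3$ be a large constant and $L=\lceil C_3\log N\rceil$. Call $v$ \emph{shallow} if $v\ne N$ and its depth is less than $L$. Call $\omega$ \emph{good} if $\ell\le C_3N$, $Y\le C_3\log N$, and at least $N/2-1$ vertices are shallow. By Markov's inequality, the history is good with probability at least $1/2$.

\smallskip\noindent\emph{Moving the root.}
Let $\omega$ be good and let $v$ be shallow. Let $v=u_1,u_2,\ldots,u_k=1$ be the path from $v$ to the root in $T_N$, so $k\le L$. Give $u_i$ the new label $i$, and give the other vertices the labels $k+1,\ldots,N$ in their original order. No label increases by more than $L$. In the relabeled tree, each vertex other than the new root has exactly one neighbour with a smaller label, so it is a possible value of $T_N$.

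We define a history $\omega^v$ whose graph is the relabeled graph. In the $\IE_\lambda$ model, simply relabel $T_N$ and $\Lambda_N$. The function $\theta$ is nonincreasing, and $\max\{j,3\}-1-\lambda\ge(2-\lambda)j/3$. Hence $\theta(j+L)\ge\theta(j)\exp(-3L/((2-\lambda)j))$, and \eqref{eq:histIE} gives
\[
\prob(\omega^v)\ge e^{-3LY/(2-\lambda)}\,\prob(\omega).
\]

In the $\CF_\alpha$ model, delete from $\omega$ the $k-1$ steps that created $u_1,\ldots,u_{k-1}$. Start instead with $k-1$ vertex steps that build the path $u_1,\ldots,u_k$, and then perform the remaining steps in their original order. Each step finds its endpoints present, and the last step is still the arrival of $N$. An edge step of epoch $h$ now belongs to an epoch at most $h+L$. So \eqref{eq:histCF} gives
\[
\prob(\omega^v)\ge\prod_{h<N}(1+L/h)^{-2\xi_h}\,\prob(\omega)\ge e^{-2LY}\,\prob(\omega).
\]
Thus, in both models, $\prob(\omega^v)\ge e^{-C\log^2N}\prob(\omega)$.

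The pair $(\omega,v)$ can be recovered from $\omega^v$, the number $k$, and either the positions of the deleted steps or the original labels of $u_1,\ldots,u_k$. So each history equals $\omega^v$ for at most $L(C_3N)^L\le e^{C\log^2N}$ pairs with $\omega$ good and $v$ shallow.

\smallskip\noindent\emph{The error.}
Let $f(\omega,v)$ be the conditional probability, given the history $\omega$, that the algorithm does not return $v$. The graphs of $\omega$ and $\omega^v$ are isomorphic by a map sending $v$ to $1$, so $f(\omega^v,1)=f(\omega,v)$. The algorithm returns at most $K$ vertices, so for good $\omega$,
\[
\sum_{v\text{ shallow}}f(\omega,v)\ge N/2-1-K\ge1.
\]
The error therefore satisfies
\[
\sum_{\omega'}\prob(\omega')f(\omega',1)\ \ge\ e^{-C\log^2N}\sum_{\omega\text{ good}}\prob(\omega)\sum_{v\text{ shallow}}f(\omega,v)\ \ge\ \tfrac12e^{-C\log^2N}.
\]
Since $N=8K$ and $K\ge2$, this is at least $\exp(-C'\log^2K)$.
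\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:IE}(c)]
Let $r=\lfloor\lambda\rfloor+1$, so that $p_j=1$ for $j\le r$ and $p_j\le\lambda/r<1$ for $j>r$. Fix an algorithm of size $K\ge2$ for $G_N$, where $N=2K+r$. Let $F$ be the graph on $N$ points in a row, in which two points are joined when their positions differ by less than $r$. On input a randomly labeled copy of $F$, the algorithm omits some point $v$ with probability at least $1/2$.

Label the points of $F$ so that $v$ has label $1$, and so that for each $j\ge r$ the labels $1,\ldots,j$ occupy consecutive positions. The first $r$ vertices form a clique, as they always do in $G_N$. Each vertex $j>r$ has exactly $r-1$ neighbours with smaller labels. The probability that it has exactly these earlier neighbours in $G_N$ is at least
\[
\frac1{j-1}\,p_j^{\,r-1}(1-p_j)^j\ge cN^{-r}.
\]
These events are independent over $j$. So $G_N$ equals this labeled copy of $F$ with probability at least $e^{-CN\log N}$, and the error is at least $e^{-C'K\log K}$. An error of at most $\eps$ therefore requires $K\log K\ge\log(1/\eps)/C'$, which gives the stated bound.
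\end{proof}

\end{document}
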